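# Exact recovery in general stochastic block models: a short proof of the Chernoff–Hellinger threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbe and Sandon showed that exact recovery in the general stochastic block model is possible precisely when the communities to be separated are at Chernoff–Hellinger divergence at least 1, and that quasi-linear time then suffices. The long part of the known proofs is the construction of an almost correct labelling, together with the control of its dependence on the edges used to correct it.

This paper gives a short, self-contained proof of the whole theorem, including singular connectivity matrices, recovery of groups of communities, and equality at the threshold. It rests on three points: (i) a power iteration that follows an Euler tour through a family of vertex blocks reads new edges at every step, so a second moment computation analyzes it; (ii) the resulting labelling is accurate and independent enough for one likelihood test per vertex to finish the recovery; (iii) the same two Poisson estimates give both achievability and the converse. No random matrix theory is needed.

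## 1 Introduction

The stochastic block model (SBM) is the standard test case for community detection. Each vertex carries a hidden label, and each pair of vertices is joined with a probability determined by the two labels. Two recovery requirements concern us:

- **Partial recovery**, where most labels must be found.
- **Exact recovery**, where all labels must be found or, more generally, each vertex must be placed in the right group of communities.

For two symmetric communities with edge probabilities $a\ln(n)/n$ and $b\ln(n)/n$, where $a,b>0$, the condition for exact recovery is $|\sqrt a-\sqrt b|\ge\sqrt2$ [ABH16, MNS16]. Abbe and Sandon [AS15] found the condition for the general model and reached it in quasi-linear time.

Their algorithm, like many later ones, computes a rough labelling and then re-examines each vertex using the labels of its neighbors. This plan meets two obstacles. First, the rough labelling requires either a detailed study of large neighborhoods or spectral concentration for sparse random matrices. Second, that labelling depends on the edges used to correct it, while the correction may fail only with probability $o(1/n)$ per vertex. We remove both obstacles by choosing the order in which the edges are read.

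## 2 Results

### 2.1 Definitions and terminologies

Fix $k\ge2$, a probability vector $p\in(0,1)^k$, and a symmetric matrix $Q\in(0,\infty)^{k\times k}$ with distinct rows. Throughout,
$$L=\ln n,\qquad q=L/n,\qquad K=\lceil\ln\ln L\rceil .$$
All we need from $K$ is that $K\to\infty$ and $e^{O(K^3)}=L^{o(1)}$. Constants depend only on $p$ and $Q$, $n$ is large, norms are Euclidean, and "whp" means with probability $1-o(1)$.

In the model $\mathbb G_2(n,p,Q)$, the vertices $v\in V=[n]$ have independent labels $\sigma_v$ with law $p$. Given $\sigma$, each pair $\{u,v\}$ is an edge of $G$ independently with probability $qQ_{\sigma_u\sigma_v}$. Let $V_i=\{v:\sigma_v=i\}$. Algorithms are given $G$, $p$ and $Q$.

A *symmetry* is a permutation of $[k]$ that preserves $p$ and $Q$. The graph cannot distinguish $\sigma$ from its image under a symmetry.

**Definition 1.** Exact recovery is *solvable for a partition* of $[k]$ if some algorithm assigns a part $A(v)$ to each vertex so that, whp, there is a symmetry $\alpha$ with $\alpha(\sigma_v)\in A(v)$ for all $v$.

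The *profile* $\theta_i$ of community $i$ has entries $\theta_i(l)=p_lQ_{il}$. The *Chernoff–Hellinger divergence* is
$$D_+(\theta_i,\theta_j)=\max_{t\in[0,1]}\sum_{l\in[k]}\Big(t\theta_i(l)+(1-t)\theta_j(l)-\theta_i(l)^t\theta_j(l)^{1-t}\Big).$$
Join $i$ and $j$ whenever $D_+(\theta_i,\theta_j)<1$. The connected components form the *finest partition* of $[k]$.

### 2.2 Main results

**Theorem 1** (Abbe and Sandon [AS15]).

- *Exact recovery is solvable in $\mathbb G_2(n,p,Q)$ for a partition of $[k]$ if and only if $D_+(\theta_i,\theta_j)\ge1$ whenever $i$ and $j$ lie in different parts. When this condition fails, every algorithm fails whp.*
- *The finest partition can be recovered whp in time $n(\ln n)^{O(1)}$, and so in time $o(n^{1+\varepsilon})$ for every $\varepsilon>0$.*

Our contribution is the proof, together with the algorithm that gives the second item. The proof occupies Sections 6 and 7 and has four lemmas. Beyond elementary linear algebra, it uses the inequalities of Markov and Chebyshev, Stirling's formula, and the existence of an Euler tour in a complete graph of odd order. The separate constant-degree theorem of [AS15] is neither used nor reproved.

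## 3 Proof Techniques and Algorithms

### 3.1 Partial recovery and the `Walk-counting` algorithm

Power iteration is easy to analyze when each step uses an independent matrix. A step of average degree $d$ divides the noise-to-signal ratio by roughly $d$, and a total gain of order $n$ is needed. So we would like $L$ independent steps of large degree. Splitting the edges into $L$ layers does not provide this, since each layer has bounded average degree.

We use small sets of vertices instead. Two disjoint blocks of size $K/q$ span a bipartite graph with average degree of order $K$. Moreover, $m$ blocks give $\binom m2$ such graphs, which are independent given $\sigma$, and an Euler tour arranges them in a sequence that can be multiplied. Thus $O(\sqrt L)$ blocks suffice, and they cover only $o(n)$ vertices.

**The `Walk-counting` algorithm.** The inputs are $G$ and a fixed set $H$ of at least $\lfloor n/2\rfloor$ vertices. The output is a labelling $\tau\in[k]^V$. All arbitrary choices follow a fixed rule.

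1. Without looking at $G$, choose $2\lceil\sqrt L\rceil+1$ disjoint *blocks* of size $\lceil K/q\rceil$ in $H$, and let $F$ be the rest of $H$. Put $T=\lceil L\rceil$. Let $B_0,B_1,\dots,B_T$ be the beginning of an Euler tour of the complete graph on the blocks, and let $B_{T+1}=F$. Let $M_t$ be the submatrix of the adjacency matrix with rows $B_t$ and columns $B_{t-1}$.
2. Call the first $K$ vertices of $B_0$ *seeds*. For each seed $s$, compute the vector of walk counts $M_{T+1}\cdots M_1e_s\in\mathbb R^F$. Let $Y$ be the span of these vectors and $\Pi$ the orthogonal projection onto $Y$.
3. For $u\in V\setminus B_T$, put $y_u=\Pi a_u$, where $a_u\in\{0,1\}^F$ indicates the neighbors of $u$ in $F$.
4. Call the first $K$ vertices of $F$ *candidates*. Choose candidates $w_1,\dots,w_k$ maximizing $\min_{i\ne j}\|y_{w_i}-y_{w_j}\|$. For $u\notin B_T$, let $\tau_u$ be an index $i$ minimizing $\|y_u-y_{w_i}\|$. For $u\in B_T$, let $\tau_u=1$.

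### 3.2 Exact recovery and the `Cross-profiling` algorithm

The *degree profile* $N(v;\tau)\in\mathbb Z_+^k$ counts the neighbors of $v$ in each class of $\tau$. If $\tau$ is accurate and $\sigma_v=i$, its law should be near the product Poisson law
$$\mathcal P_i(x)=\prod_{l\in[k]}e^{-L\theta_i(l)}\frac{(L\theta_i(l))^{x_l}}{x_l!}.$$
In `Walk-counting`, the edges at a vertex $v\notin H$ affect no label except $\tau_v$. All of them therefore remain available for testing $v$. Two runs cover every vertex.

**The `Cross-profiling` algorithm.** The inputs are $G,p,Q$. The output is a labelling $\hat\sigma$.

1. Split $V$ into fixed halves $H_1,H_2$. Run `Walk-counting` with each, obtaining labellings $\tau^1,\tau^2$ of $V$.
2. Rename the classes of $\tau^1$ to minimize the *misfit*
$$\sum_i\Big|\frac{n_i}{n}-p_i\Big|+\sum_{i,j}\Big|\frac{e_{ij}}{nL}-p_ip_jQ_{ij}\Big|,$$
where $n_i$ is the size of class $i$ and $e_{ij}$ counts ordered adjacent pairs with labels $(i,j)$. Then rename the classes of $\tau^2$ to maximize its agreement with $\tau^1$.
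3. For $v\in H_2$, let $\hat\sigma_v$ be an index $i$ maximizing $\mathcal P_i(N(v;\tau^1))$. For $v\in H_1$, do the same with $\tau^2$.

## 4 Further literature

The table lists the closest routes to sharp recovery results with several communities.

| Work | Rough labelling | Correction |
|---|---|---|
| Abbe, Sandon [AS15] | sphere comparison (ten lemmas) | edge splitting, two rounds of tests |
| Yun, Proutière [YP16] | trimmed spectral method | $\ln n$ rounds of likelihood updates |
| Gao, Ma, Zhang, Zhou [GMZZ17] | spectral method, rerun with each vertex removed | local tests, alignment of the runs |
| Zhou, Li [ZL20] | spectral method | likelihood updates on sub-blocks |
| Liu, Wang, Yue [LWY26] | trimmed spectral method, $k$-means | variational EM, uniform contraction |
| Zhou [Zho26] | regularized spectral method, $k$-means++ | spectral likelihood ratios, leave-one-out analysis |
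| This paper | walks along an Euler tour | one test per vertex |

The five works after [AS15] also treat unknown parameters and other degree regimes, which we do not. Their spectral stages rely on norm bounds for sparse random matrices of the kind proved in [FO05, LR15, LLV17]. Of the two most recent, [LWY26] proves exact recovery strictly above the threshold, and [Zho26] assumes that $Q$ is nonsingular.

Several of our ingredients come from earlier work:

- Power iteration with fresh samples, analyzed through a noise-to-signal ratio of subspaces, is used for streaming PCA in [MCJ13, HP14].
- Counting walks through prescribed vertex classes is related to color coding [AYZ95], which was applied to block models in [HS17].
- Projecting adjacency vectors onto a subspace computed from other edges goes back to [McS01, Vu18]. Clustering around a few reference vertices appears in [AS15, YP16].
- Holding out vertices before a local correction is done in [LZ14, MNS16, GMZZ17].
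- The degree-profile test, the naming of classes by edge densities, and Lemma 4 are from [AS15]. So is the plan of the converse, which builds on [ABH16]. We give complete proofs of these parts.

To our knowledge, the new element is the Euler tour schedule, which supplies enough independent steps inside one graph of logarithmic degree.

## 5 Open problems

Our blocks fit inside $V$ only because the degree is much larger than $\sqrt{\ln n}$. Is there an equally short argument for degrees that diverge arbitrarily slowly? Also, our bound on the failure probability decays extremely slowly. It would be useful to have a variant with good guarantees for moderate $n$.

## 6 Partial recovery

### 6.1 Formal results

Two labellings are *close* if they differ on at most $2K^3n/L$ vertices.

**Theorem 2.** *The output $\tau$ of `Walk-counting` is whp close to $\pi\circ\sigma$ for some permutation $\pi$ of $[k]$. Each label $\tau_u$ is determined by the subgraph induced on $H\cup\{u\}$.*

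### 6.2 Proof of Theorem 2

The second assertion is immediate from the algorithm, so we prove the first.

Call $B\subseteq V$ *balanced* if $\big||B\cap V_i|-p_i|B|\big|\le|B|/L$ for all $i$. By Chebyshev's inequality, a fixed set is unbalanced with probability $O(L^2/|B|)$. A fixed set of $K$ vertices misses some community with probability at most $k(1-\min_ip_i)^K$. Hence, whp, $F$ and all blocks are balanced, and every community contains a seed and a candidate. Fix such a $\sigma$ for the rest of this section.

Write $Q_i$ for the $i$-th column of $Q$. For a vector $x$ indexed by a set of vertices, define its *signal* by
$$\varphi(x)=\sum_ux_uQ_{\sigma_u}\in\operatorname{range}(Q).$$
A subspace $U$ is *faithful* if $\varphi$ maps it bijectively onto $\operatorname{range}(Q)$. Its noise-to-signal ratio is then
$$\rho(U)=\max_{x\in U\setminus\{0\}}\frac{\|x\|^2}{\|\varphi(x)\|^2}.$$

**Lemma 1** (One step). *There is a constant $C$ with the following property. Let $B,B'$ be disjoint nonempty sets with $B'$ balanced, and put $d=q|B'|$. Let $M$ be the adjacency submatrix with rows $B'$ and columns $B$, and let $U\subseteq\mathbb R^B$ be a fixed faithful subspace. Then there is an event $\mathcal E$, determined by $M$, on which $MU$ is faithful, and*
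$$\mathbb P(\mathcal E^c)\le\frac{C\rho(U)}d,\qquad \mathbb E\big[\rho(MU);\,\mathcal E\big]\le\frac{C(\rho(U)+q)}d .$$

*Proof.* Write $\rho=\rho(U)$ and $M=\bar M+W$, where $\bar M=\mathbb EM$.

*The mean.* We have $(\bar Mx)_v=q\,\varphi(x)_{\sigma_v}$. If $P'$ is the diagonal matrix of community proportions in $B'$, this gives
$$\|\bar Mx\|^2\le qd\,\|\varphi(x)\|^2,\qquad\varphi(\bar Mx)=d\,QP'\varphi(x).\tag{1}$$
Each $f\in\operatorname{range}(Q)$ can be written as $Qf'$ with $\|f'\|=O(\|f\|)$, and then
$$\langle f',QP'f\rangle=\langle f,P'f\rangle\ge\tfrac12(\min_ip_i)\|f\|^2.$$
By Cauchy–Schwarz, there is therefore a constant $c>0$ such that
$$\|\varphi(\bar Mx)\|\ge2cd\,\|\varphi(x)\|\quad\text{for all }x.\tag{2}$$

*The noise.* For a unit vector $e$, the coordinates of $We$ are independent and centered, with variance $O(q)$. So $\|We\|^2$ and $\|\varphi(We)\|^2$ both have mean $O(d)$. Let $\xi$ be the sum of $\|We\|^2+\|\varphi(We)\|^2$ over an orthonormal basis of $U$. Since $\dim U\le k$, we have $\mathbb E\xi=O(d)$. By Cauchy–Schwarz,
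$$\|Wx\|^2+\|\varphi(Wx)\|^2\le\xi\|x\|^2\le\xi\rho\,\|\varphi(x)\|^2\quad\text{for all }x\in U.\tag{3}$$

Let $\mathcal E=\{\xi\rho\le c^2d^2\}$. Markov's inequality gives $\mathbb P(\mathcal E^c)=O(\rho/d)$. On $\mathcal E$, (1)–(3) show that for all $x\in U$,
$$\|\varphi(Mx)\|\ge cd\,\|\varphi(x)\|,\qquad\|Mx\|^2\le2(qd+\xi\rho)\|\varphi(x)\|^2 .$$
Thus $\varphi\circ M$ is injective on $U$, so $MU$ is faithful by a dimension count. Moreover $\rho(MU)\le2(qd+\xi\rho)/(cd)^2$, and the right side has mean $O((q+\rho)/d)$. ∎

**Lemma 2** (All steps). *Whp, $Y$ contains a faithful subspace $U$ with $\rho(U)\le K/n$.*

*Proof.* Pick seeds $s$ whose columns $Q_{\sigma_s}$ form a basis of $\operatorname{range}(Q)$. The corresponding vectors $e_s$ span a faithful subspace $U_0$ with $\rho(U_0)=O(1)$. Put $U_t=M_tU_{t-1}$, so that $U_{T+1}\subseteq Y$.

No unordered pair $\{B_{t-1},B_t\}$ occurs twice, so $M_1,\dots,M_{T+1}$ are independent. We may therefore apply Lemma 1 at each step, conditionally on the earlier steps, as long as their events have occurred. Let $\mathcal E_t$ be the event that the first $t$ of these events all occur, and let $r_t=\mathbb E[\rho(U_t);\mathcal E_t]$.

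Every step has $d\ge K\ge3C$. Hence $r_t\le(r_{t-1}+q)/3$, and by induction
$$r_t\le3^{-t}r_0+q.$$
It follows that
$$\mathbb P(\mathcal E_{T+1}^c)\le\frac CK\sum_{t=0}^Tr_t=O(1/K).$$
Since $3^{-T}\le1/n$, we also have $r_T=O(q)$. The last step has $d=q|F|\ge L/3$, so $r_{T+1}=O(q/L)=O(1/n)$. Markov's inequality now shows that $U=U_{T+1}$ has the required property with probability $1-O(1/K)$. ∎

*Proof of Theorem 2.* Condition on matrices $M_1,\dots,M_{T+1}$ for which the conclusion of Lemma 2 holds. Define $g_i\in\mathbb R^F$ by $g_i(w)=Q_{i\sigma_w}$, so that $\langle g_i,x\rangle=\varphi(x)_i$. Define the *centers* $z_i=q\Pi g_i$.

*The centers are far apart.* Given $i\ne j$, choose $l$ with $Q_{il}\ne Q_{jl}$, and $x\in U$ with $\varphi(x)=Q_l$. Then $\|x\|^2=O(K/n)$. As $\Pi x=x$, we have $\langle z_i-z_j,x\rangle=q(Q_{il}-Q_{jl})$. Therefore
$$\delta^2:=\min_{i\ne j}\|z_i-z_j\|^2=\Omega(q^2n/K)=\Omega(qL/K).$$

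*Most vertices lie near their center.* Let $u\notin B_T$. No pair $\{u,w\}$ with $w\in F$ appears in any $M_t$. So the coordinates of $a_u$ are still independent, with variance $O(q)$. The mean of $a_u$ is $qg_{\sigma_u}$, except that coordinate $u$ is zero if $u\in F$. Since $\Pi$ has rank at most $K$,
$$\mathbb E\|y_u-z_{\sigma_u}\|^2=O(Kq+q^2)=O(Kq).$$
Call $u$ *stray* if $\|y_u-z_{\sigma_u}\|\ge\delta/4$. This has probability $O(K^2/L)$. By a union bound and Markov's inequality, whp no candidate is stray and at most $K^3n/L$ vertices are stray.

For non-stray $u$ and $w$, the distance $\|y_u-y_w\|$ is less than $\delta/2$ if $\sigma_u=\sigma_w$ and greater than $\delta/2$ otherwise. Step 4 therefore selects one candidate from each community, and matches every non-stray vertex outside $B_T$ to the candidate of its own community. At most $K^3n/L+|B_T|\le2K^3n/L$ vertices remain. ∎

## 7 Exact recovery

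### 7.1 Formal results

We prove Theorem 1 in the following form.

**Claim 1** (achievability). *`Cross-profiling` can be run in time $nL^{O(1)}$. Whp there is a symmetry $\alpha$ such that $D_+(\theta_{\alpha(\sigma_v)},\theta_{\hat\sigma_v})<1$ for every $v$.*

**Claim 2** (converse). *Suppose that $i\neq j$ and $D_+(\theta_i,\theta_j)<1$. For any set $X\subseteq V$ computed from $G$, the probability that $X$ contains $V_i$ and avoids $V_j$ is $o(1)$.*

By Claim 1, whp $\hat\sigma_v$ and $\alpha(\sigma_v)$ lie in the same part of the finest partition for all $v$. Every partition satisfying the condition of Theorem 1 is a coarsening of the finest one, so it is recovered too.

Conversely, suppose that $i$ and $j$ lie in different parts and $D_+(\theta_i,\theta_j)<1$. If an algorithm succeeds with symmetry $\alpha$, one of its output classes contains $V_{\alpha^{-1}(i)}$ and avoids $V_{\alpha^{-1}(j)}$. Symmetries preserve $D_+$, so Claim 2 and a union bound over symmetries and classes show that this has probability $o(1)$. The argument also applies if the output classes may be renamed arbitrarily.

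### 7.2 Testing degree profiles

In the next lemma, $\tau$ may leave some vertices unlabelled. These count as disagreements with $\sigma$.

**Lemma 3.** *Fix a constant $C_0$, a labelling $\sigma$ for which $V$ is balanced, and a vertex $v$. Let $\tau$ be a nonrandom labelling that is close to $\sigma$ on $V\setminus\{v\}$. Then, uniformly in these labellings, in $v$, and in $x\in\mathbb Z_+^k$ with entries at most $C_0L$,*
$$\mathbb P\big(N(v;\tau)=x\mid\sigma\big)=L^{o(1)}\,\mathcal P_{\sigma_v}(x).$$

*Proof.* The coordinates of $N(v;\tau)$ are independent, so it suffices to treat coordinate $l$. Put $\lambda=L\theta_{\sigma_v}(l)$ and $s=x_l$. Let $\beta_u$ be the edge probabilities from $v$ to the vertices $u\neq v$ with $\tau_u=l$. Each is $O(q)$, and balance and closeness give $\sum_u\beta_u=\lambda+O(K^3)$. With $b_u=\beta_u/(1-\beta_u)$, the probability of exactly $s$ such edges is
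$$\prod_u(1-\beta_u)\cdot\frac1{s!}\sum_{u_1,\dots,u_s\text{ distinct}}b_{u_1}\cdots b_{u_s}.$$
The product equals $e^{-\lambda+O(K^3)}$. The sum lies between $(\sum_ub_u-s\max_ub_u)^s$ and $(\sum_ub_u)^s$. Both bounds have the form $(\lambda+O(K^3))^s$, which is $\lambda^se^{O(K^3)}$ because $s=O(\lambda)$. So the probability is $e^{O(K^3)}e^{-\lambda}\lambda^s/s!$. ∎

**Lemma 4.** *Let $i\ne j$ and $D=D_+(\theta_i,\theta_j)$. Then*
$$\sum_x\min\{\mathcal P_i(x),\mathcal P_j(x)\}=O(n^{-D}L^{-1/2}).$$
*Moreover, some $x^*\in\mathbb Z_+^k$ with entries $O(L)$ satisfies*
$$\min\{\mathcal P_i(x^*),\mathcal P_j(x^*)\}=\Omega(n^{-D}L^{-k/2}).$$

*Proof.* The function maximized in the definition of $D$ vanishes at $0$ and $1$. It is positive in between by the AM–GM inequality, since $\theta_i\ne\theta_j$. Let $t\in(0,1)$ be a maximizer, and put
$$\theta_*(l)=\theta_i(l)^t\theta_j(l)^{1-t},\qquad\gamma_l=\ln\big(\theta_i(l)/\theta_j(l)\big).$$
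The derivative at $t$ is zero, that is, $\sum_l(\theta_i(l)-\theta_j(l))=\sum_l\gamma_l\theta_*(l)$. Hence
$$\Lambda(x):=\ln\frac{\mathcal P_i(x)}{\mathcal P_j(x)}=\sum_l\gamma_l\big(x_l-L\theta_*(l)\big).$$
Let $\mathcal P_*$ be the product Poisson law with mean $L\theta_*$. Then $\mathcal P_i^t\mathcal P_j^{1-t}=n^{-D}\mathcal P_*$, so
$$\min\{\mathcal P_i,\mathcal P_j\}=n^{-D}\,\mathcal P_*\,\min\{e^{(1-t)\Lambda},e^{-t\Lambda}\}.\tag{4}$$

A Poisson law of mean $\mu=\Theta(L)$ has its largest mass at $\lfloor\mu\rfloor$, and this mass is $\Theta(L^{-1/2})$ by Stirling's formula. Taking $x^*_l=\lfloor L\theta_*(l)\rfloor$ gives $\Lambda(x^*)=O(1)$, and the lower bound follows from (4).

For the upper bound, choose $l$ with $\gamma_l\ne0$ and sum (4) over $x_l$ first. The Poisson factor in $x_l$ is $O(L^{-1/2})$. As $x_l$ varies, $\Lambda$ moves along an arithmetic progression with step $\gamma_l$. So the last factor of (4) is dominated by two geometric series and sums to $O(1)$, uniformly in the other coordinates. The remaining Poisson factors sum to 1. ∎

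### 7.3 Proof of Theorem 1

*Proof of Claim 1.* Whp $V$ is balanced. Also $\mathbb E\,2^{\deg v}\le n^{\max Q_{ij}}$, so for a suitable constant $C_0$, whp all degrees are at most $C_0L$.

*The names are right.* For each permutation $\pi$ of $[k]$, Chebyshev's inequality shows that the misfit of $\pi\circ\sigma$ converges in probability to a constant. This constant is zero exactly when $\pi$ is a symmetry. By the degree bound, changing any $o(n)$ labels changes the misfit by $o(1)$. So by Theorem 2, whp the renamed $\tau^1$ is close to $\alpha\circ\sigma$ for some symmetry $\alpha$.

Whp one renaming of $\tau^2$ is also close to $\alpha\circ\sigma$. It disagrees with the renamed $\tau^1$ on $o(n)$ vertices, whereas every other renaming disagrees on $\Omega(n)$ vertices. Step 2 therefore selects it.

*The tests are right.* The names were chosen using all of $G$, so we take a union bound over the possible choices. Condition on a $\sigma$ for which $V$ is balanced. Fix a symmetry $\alpha$, a permutation $\pi$, and a vertex $v\in H_2$. Put $\sigma'=\alpha\circ\sigma$ and $i=\sigma'_v$. Put $\tau=\pi\circ\tau^1$, where $\tau^1$ is taken before renaming. Consider the event that all of the following hold:

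- $\tau$ is close to $\sigma'$ on $V\setminus\{v\}$;
- $\deg v\le C_0L$;
- $\mathcal P_j(N(v;\tau))\ge\mathcal P_i(N(v;\tau))$ for some $j$ with $D_+(\theta_i,\theta_j)\ge1$.

Since $v\notin H_1$, the labels $(\tau_u)_{u\ne v}$ are determined by $G-v$, which is independent of the edges at $v$. Condition on $G-v$, and suppose that the first condition holds. The labellings $\sigma$ and $\sigma'$ give the same edge probabilities, and $V$ is balanced for both, so Lemma 3 applies with $\sigma'$. Together with Lemma 4, it bounds the probability of the event by
$$L^{o(1)}\sum_{j:\,D_+(\theta_i,\theta_j)\ge1}\ \sum_x\min\{\mathcal P_i(x),\mathcal P_j(x)\}\le\frac{L^{-1/2+o(1)}}n=o(1/n).$$
This includes the case of divergence exactly 1. The same bound holds for $v\in H_1$ with $\tau^2$. So whp none of these at most $(k!)^2n$ events occurs. Applying this to the symmetry and the renamings from step 2 proves that the output is correct.

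*Running time.* Stop if $G$ has more than $C_0nL$ edges. Otherwise, each run of `Walk-counting` performs $K(T+1)$ sparse matrix–vector products on integers of $O(L^2)$ bits. Gram–Schmidt without normalization gives an orthogonal basis of $Y$ whose entries are rationals of $L^{O(1)}$ bits. Each $y_u$ is stored through its at most $K$ coordinates in this basis, which are obtained by summing over the neighbors of $u$. Squared distances can then be compared exactly, and step 4 makes $O(K^k+n)$ comparisons. Naming and testing take $O(nL)$ operations, with arithmetic on the real parameters counted at unit cost. The total is $nL^{O(1)}$. ∎

*Proof of Claim 2.* By conditioning on any internal randomness, we may assume that $X$ is a function of $G$. Let $D=D_+(\theta_i,\theta_j)<1$, and take $x^*$ from Lemma 4. Let $S$ consist of the first $\lfloor n/L^2\rfloor$ vertices, and let $\tau$ be $\sigma$ with the labels on $S$ erased. Call $v\in S\cap(V_i\cup V_j)$ *ambiguous* if $N(v;\tau)=x^*$. Let $Z$ be the set of ambiguous vertices with no neighbor in $S$.

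*Whp $Z$ contains at least $K$ vertices of each of $V_i$ and $V_j$.* Condition on a $\sigma$ for which $V$ and $S$ are balanced, as they are whp. The vertices of $S\cap(V_i\cup V_j)$ are ambiguous independently, since only their edges to $V\setminus S$ matter. By Lemmas 3 and 4, the expected number of ambiguous vertices in each of the two communities is at least $n^{1-D-o(1)}$. By Chebyshev's inequality, whp each has at least $K$ of them. The edges inside $S$ have not yet been examined. So the probability that one of the first $K$ ambiguous vertices of either community has a neighbor in $S$ is $O(Kq|S|)=O(K/L)=o(1)$.

*The labels on $Z$ cannot be guessed.* Return to the joint law of $(\sigma,G)$. The probability of a given pair $(\sigma,G)$ depends only on the community sizes and on the numbers of edges within and between communities. Permuting the labels on $Z$ changes none of these numbers, because $Z$ spans no edge and all its vertices have the same degree profile. It also leaves the set $Z$ unchanged.

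Now reveal $G$, $Z$, the labels outside $Z$, and $|Z\cap V_i|$. By the previous paragraph, all $\binom{|Z|}{|Z\cap V_i|}$ arrangements of the labels on $Z$ are equally likely. The set $X$ can contain $V_i$ and avoid $V_j$ for at most one of them. Whp there are at least $2K$ arrangements, so the probability of success is at most $1/(2K)+o(1)=o(1)$. ∎
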